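# GRADED CONTRACTIONS OF INVARIANT FORMS FOR ALL FINITE ABELIAN GRADING GROUPS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We solve the equations for the graded contractions of an invariant bilinear form for every finite abelian grading group $\Gamma$, and we study the solutions which keep the form nondegenerate. For forms of degree zero, such as the Killing form, there are finitely many such contractions (apart from one obvious constant) exactly when $\Gamma$ is $\mathbb Z_n$ with $n\le 11$, $\mathbb Z_2^k$ or $\mathbb Z_4\times\mathbb Z_2^k$. We also find all the groups for which every nilpotent contraction is continuous. For any $\Gamma$ we determine the number of free parameters within $O(|\Gamma|)$. Contractions of $sl(N)$ and WZW models serve as examples.

## 1. INTRODUCTION.

A contraction in the sense of İnönü and Wigner is a singular limit of changes of basis in a Lie algebra [1]. The graded contractions of Refs [2, 3] replace the limit by equations for parameters $\varepsilon_{\mu,\nu}$ which multiply the commutators. De Montigny [4] added parameters $\gamma_{\mu,\nu}$ which multiply an invariant form, and solved the resulting equations for $\mathbb Z_2$, $\mathbb Z_3$ and $\mathbb Z_2\times\mathbb Z_2$. He proposed the nondegenerate solutions as a source of Wess-Zumino-Witten (WZW) models.

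The later general theory concerns the bracket alone. Weimar-Woods [5] and Kochetov and Koval [6] classify the $\varepsilon$'s with a given set of zeros, and Ref. [6] finds the possible sets of zeros by computer. The same equations, with $\varepsilon_{0,\mu}=1$, describe abelian covers. Tonini [7] showed that their solution variety is reducible when $|\Gamma|\ge8$ and $\Gamma\ne\mathbb Z_2^3$. Particular algebras, such as the Pauli graded $sl(3)$, have been treated in full [8].

Here we study $\varepsilon$ and $\gamma$ together, for all finite abelian groups. Theorem 1 determines the groups for which the nondegenerate contractions of degree zero fit into a finite table, and the groups for which all the nilpotent ones are limits. Theorem 2 counts the free parameters for every group and every degree, with a linear error. To our knowledge neither question has been answered before.

Section 2 contains the general solution for $\gamma$, which is elementary, and a criterion for a contraction to be a limit. The theorems are proved in Section 3, and examples follow in Section 4.

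## 2. DESCRIPTION OF THE METHOD.

Let $\Gamma$ be an abelian group of order $n$. Let $g=\bigoplus g_\mu$ be a complex $\Gamma$-graded Lie algebra with a symmetric invariant form $\Omega$. For $X\in g_\mu$ and $Y\in g_\nu$, put
$$[X,Y]_\varepsilon=\varepsilon_{\mu,\nu}[X,Y],\qquad \Omega^\gamma(X,Y)=\gamma_{\mu,\nu}\Omega(X,Y).$$
The generic equations of Refs [2, 4] require that $\varepsilon$ and $\gamma$ be symmetric and that
$$\varepsilon_{\mu,\nu}\varepsilon_{\mu+\nu,\lambda}=\varepsilon_{\nu,\lambda}\varepsilon_{\nu+\lambda,\mu},\qquad 
\varepsilon_{\lambda,\mu}\gamma_{\lambda+\mu,\nu}=\varepsilon_{\lambda,\nu}\gamma_{\lambda+\nu,\mu}.\tag{2.1}$$

As in Ref. [7], consider the algebra $A$ with basis $u_\mu$ and product $u_\mu u_\nu=\varepsilon_{\mu,\nu}u_{\mu+\nu}$. Put $\gamma(u_\mu,u_\nu)=\gamma_{\mu,\nu}$. Then (2.1) says that $A$ is commutative and associative, and that $\gamma(xy,z)=\gamma(x,yz)$.

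Let $e=u_0/\varepsilon_{0,0}$ if $\varepsilon_{0,0}\neq0$, and $e=0$ otherwise. This idempotent splits $A$ into the ideals $A_1=eA$ and $A_0=\{x:ex=0\}$. Since $\varepsilon_{0,\mu}^2=\varepsilon_{0,0}\varepsilon_{0,\mu}$, the first is spanned by the $u_\mu$ with $\mu$ in
$$H=\{\mu:\varepsilon_{0,\mu}\ne0\},$$
and the second by the other $u_\mu$. If $u_\mu\in A_0$, then $u_\mu^n$ lies in $A_0\cap\mathbb Cu_0$ and has square zero. So $A_0$ is nilpotent. Write $A_0=\mathfrak m/I$, where $\mathfrak m$ consists of the polynomials without constant term in a minimal set of generators. Then $I\subseteq\mathfrak m^2$.

The general solution for $\gamma$ is a commutative version of Hopf's formula.

**Proposition 1.** *For any $\varepsilon$, the solutions $\gamma$ are the forms for which $A_1\perp A_0$ and*
$$\gamma(x,y)=\psi_1(xy)\quad(x,y\in A_1),\qquad \gamma(f+I,f'+I)=\psi_0(ff')\quad(f,f'\in\mathfrak m),$$
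*with $\psi_1\in A_1^*$ and $\psi_0\in(\mathfrak m^2/\mathfrak mI)^*$ arbitrary.*

*Proof.* For $x\in A_1$ we have $\gamma(x,y)=\gamma(e,xy)$, which vanishes if $y\in A_0$. Now lift $\gamma$ from $A_0$ to $\mathfrak m$. By symmetry and invariance, its value on two monomials depends only on their product. The resulting functional on $\mathfrak m^2$ defines a form on $\mathfrak m/I$ exactly when it kills $\mathfrak mI$. Conversely, all these forms are invariant. $\bullet$

Suppose that $\Omega$ is nondegenerate and pairs $g_\mu$ only with $g_{s-\mu}$. For the Killing form of a semisimple algebra, $s=0$. Only the $\gamma_{\mu,s-\mu}$ then matter. We call a solution of (2.1) a *pair of degree $s$* if these are all nonzero and the other $\gamma$'s vanish. Two pairs are *equivalent* if they differ by a normalization $u_\mu\to\rho_\mu u_\mu$.

We can normalize so that $\gamma_{\mu,s-\mu}=1$. A *triple* will mean a multiset $\{a,b,c\}$ in $\Gamma$ with sum $s$. The second equation in (2.1) says that $\varepsilon_{a,b}$ depends only on the triple $\tau=\{a,b,s-a-b\}$, and we also write it as $t_\tau$. The first equation becomes
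$$\varepsilon_{a,b}\varepsilon_{c,d}=\varepsilon_{a,c}\varepsilon_{b,d}=\varepsilon_{a,d}\varepsilon_{b,c}\qquad(a+b+c+d=s).\tag{2.2}$$
In particular,
$$\varepsilon_{a,b}^2=\varepsilon_{a,a}\varepsilon_{b,b}\qquad\text{if } 2(a+b)=s.\tag{2.3}$$
The remaining normalizations satisfy $\rho_\mu\rho_{s-\mu}=1$, and they multiply $t_{\{a,b,c\}}$ by $\rho_a\rho_b\rho_c$.

Call $S\subseteq\Gamma$ *admissible* if $S\cap(s-S)=\emptyset$. Any function $t$ supported on the triples in such an $S$ solves (2.2), because a nonzero product there would put both $a+b$ and $c+d$ in $S$. This is a graded form of the construction of two-step nilpotent algebras with invariant metrics from trilinear forms [9].

In the rest of this section $s=0$. We call a pair *nilpotent* if $H=\emptyset$.

**Proposition 2.** *A pair of degree zero is either nilpotent or has a subgroup as its $H$. In the second case it is equivalent to the orthogonal direct sum of the pair $\varepsilon=1$, $\gamma_{\mu,-\mu}=\kappa$ on $H$ and a nilpotent pair whose nonzero triples avoid $H$. All such sums occur.*

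*Proof.* We have $\varepsilon_{a,-a}=\varepsilon_{0,a}$, so (2.2) gives
$$\varepsilon_{a,b}\,\varepsilon_{-a,-b}=\varepsilon_{0,a}\,\varepsilon_{0,b}.\tag{2.4}$$
Thus $\varepsilon$ has no zeros on $H\times H$, and $H$ is closed under addition. A symmetric cocycle with values in $\mathbb C^*$ is a coboundary, so we may take $\varepsilon=1$ on $H$. The rest follows from Proposition 1. $\bullet$

Hence $g^\varepsilon$ is the orthogonal direct sum of the uncontracted subalgebra $g_H=\bigoplus_{\mu\in H}g_\mu$ and a nilpotent algebra. Apart from the constant $\kappa$, everything reduces to nilpotent pairs.

A pair is *continuous* if it is a limit of pairs equivalent to $\varepsilon=1$, $\gamma_{\mu,-\mu}=\kappa$ on all of $\Gamma$, where $\kappa$ may vary. Otherwise it is *discrete*. A continuous pair has $\varepsilon_{0,\mu}=\varepsilon_{0,0}$, so it is either uncontracted or nilpotent.

**Lemma 1.** *There are finitely many classes of continuous nilpotent pairs.*

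*Proof.* The uncontracted pairs form one orbit of the torus generated by the normalizations and the rescalings of $\gamma$. The closure of a torus orbit in a representation consists of finitely many orbits. Each of its points is the limit of a point of the open orbit under a one-parameter subgroup, which then fixes it. For a nilpotent limit, $\varepsilon_{0,0}^2/\gamma_{0,0}=1/\kappa$ tends to zero, so this subgroup rescales $\kappa$ nontrivially. The torus orbit of the limit is therefore a single equivalence class. $\bullet$

We next describe a nilpotent pair by a set of monomials, in the manner of Macaulay's inverse systems. Let $\Sigma=\{\tau:t_\tau\ne0\}$, and say that $\mu$ *occurs* if it belongs to a triple of $\Sigma$. Then $0$ does not occur, and $u_\mu\in A^2$ exactly when $-\mu$ occurs. An occurring $\mu$ is a *letter* if $-\mu$ does not occur, and is *bivalent* otherwise. Let $W$ consist of the occurring elements and their negatives. If there are $r$ letters and $\beta$ bivalent elements, then
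$$2r+\beta=|W|\le n-1.\tag{2.5}$$

A *word* is a nonconstant commutative monomial in variables $x_\mu$ indexed by the letters. Its *degree* is the sum of its letters in $\Gamma$, and $u_x$ denotes the corresponding product in $A$. The number $\varphi(xy)=\gamma(u_x,u_y)$ depends only on the word $xy$. Let $P$ be the set of words with $\varphi\ne0$, which we call *members*. They have degree zero and length at least three.

By nilpotency, each $u_\mu$ with $\mu\in W$ is a multiple of some $u_x$. Also, two nonzero $u_x$ of equal degree are proportional. This gives the following properties.

- **(i)** $W$ is the set of degrees of proper divisors of members. $\Sigma$ is the set of degree triples of factorizations $xyz\in P$.
- **(ii)** If $xy,\ x'y'\in P$ and $\deg x=\deg x'$, then $x'y\in P$.
- **(iii)** If $xy\in P$ and $x$ has length at least two, then $\deg x$ is not a letter. If $y$ also has length at least two, then $\deg x$ is bivalent.

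**Lemma 2.** *Suppose that the letters have positive weights for which every member has weight $1$ and every other word of degree zero has weight greater than $1$. Suppose also that the letters can be rescaled so that $\varphi=1$ on $P$. Then the pair is continuous.*

*Proof.* After rescaling, (ii) shows that $u_x=u_{x'}$ for proper divisors of members of equal degree. Take these products as the $u_\mu$, $\mu\in W$. Then $\gamma_{\mu,-\mu}=1$, and $t=1$ on $\Sigma$.

It now suffices to find $w:\Gamma\to\mathbb R$ with
$$w(\mu)+w(-\mu)=1,\qquad w(a)+w(b)+w(c)\ge1\ \text{ on triples},\tag{2.6}$$
where equality holds exactly on $\Sigma$. Indeed, normalize the pair $\varepsilon=1$, $\kappa=1/z$ by $\rho_\mu=z^{w(\mu)}$ and let $z\to0^+$. (Conditions of the form (2.6) appear in Gomory's description of group polyhedra [10].)

Let $v(\mu)$ be the least of $1$ and the weights of the words of degree $\mu$. This function is positive and subadditive. By (i), $v(\mu)+v(-\mu)\ge1$ with equality exactly on $W$, and the sum of $v$ over a triple equals $1$ exactly on $\Sigma$.

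Put $v'=v$ on $W$ and $v'=v-\delta v^2$ elsewhere. For small $\delta>0$ we still have $v'>0$ and $v'(\mu)+v'(-\mu)\ge1$. Moreover,
$$v'(a+b)<v'(a)+v'(b)\qquad\text{unless }\{a,b,-a-b\}\in\Sigma.$$
To see this, only the case $v(a+b)=v(a)+v(b)$ needs attention. If $a+b\in W$, the triple is then in $\Sigma$. If not, the quadratic term makes the inequality strict.

Define $w(\mu)=v'(\mu)$ if $v'(\mu)<\frac12$, $w(\mu)=1-v'(-\mu)$ if $v'(-\mu)<\frac12$, and $w(\mu)=\frac12$ otherwise. Then $w(\mu)+w(-\mu)=1$, $0<w\le v'$, and $w=v$ on $W$. So equality holds on $\Sigma$. A triple with two entries where $w\ge\frac12$ has sum greater than $1$. Any other triple outside $\Sigma$ has $w(a),w(b)<\frac12$, say, and then
$$w(a)+w(b)=v'(a)+v'(b)>v'(-c)\ge1-w(c).\quad\bullet$$

**Corollary.** *Suppose that $P$ is contained in a set $P'$ of monomials with linearly independent exponent vectors. Suppose that, for some positive weights, these have weight $1$ and all other words of degree zero have greater weight. Then the pair is continuous.*

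Independence lets us rescale $\varphi$ to $1$. It also lets us raise the weights on $P'\setminus P$ slightly while fixing those on $P$, so Lemma 2 applies.

## 3. $\Gamma$-CONTRACTIONS.

**Theorem 1.** *Consider the nilpotent pairs of degree zero.*

*(a) They form finitely many classes if and only if $\Gamma$ is one of*
$$\mathbb Z_n\ (n\le11),\qquad \mathbb Z_2^k,\qquad \mathbb Z_4\times\mathbb Z_2^k.\tag{3.1}$$

*(b) They are all continuous if and only if $\Gamma$ is $\mathbb Z_n$ with $n\le11$, or $\mathbb Z_2^k$, or $\mathbb Z_4\times\mathbb Z_2^k$ with $k\le3$.*

Let $M(\Gamma,s)$ be the largest number of parameters in a family of inequivalent pairs of degree $s$. Let $T(\Gamma,s)$ be the maximum, over admissible $S$, of the number of $(a,b,c)\in S^3$ with sum $s$. Let $m_j$ be the number of solutions of $j\mu=0$ in $\Gamma$.

**Theorem 2.** *With an absolute implied constant, $M(\Gamma,s)=\frac16T(\Gamma,s)+O(n)$. In particular,*
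$$M(\Gamma,0)=\frac{n^2-3m_2m_4+2m_2^2}{48}+O(n),\tag{3.2}$$
*and $M(\Gamma,s)=n^2/24+O(n)$ if $s\notin2\Gamma$.*

Theorem 2 is proved in subsection 3.1. Theorem 1 follows from Lemma 1 and subsections 3.2 to 3.4.

### 3.1. The number of parameters.

Let $\mathcal X$ be the variety defined by (2.2). The normalizations form a group of dimension at most $n/2$, so $M=\dim\mathcal X+O(n)$. Admissible sets give $\dim \mathcal X\ge T/6$.

That two-step nilpotent structures dominate such counts is familiar from the work of Sims on $p$-groups and of Poonen on commutative algebras [11]. We obtain the upper bound by comparing two random choices.

Fix an irreducible component $Y$ of $\mathcal X$, and let $\Sigma$ consist of the triples with $t_\tau\ne0$ in the function field $\mathbb C(Y)$. Write $\bar\mu=s-\mu$ and $q=3\cdot16^5$. Call $\mu$ *heavy* if $\{\mu,c,\bar\mu-c\}\in\Sigma$ for more than $30q$ elements $c$. Divide $\Sigma$ into four parts:

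- $\Sigma_1$, the triples with an entry which is $0$ or is not heavy;
- $\Sigma_2$, the remaining triples with an entry $\mu=\bar\mu$;
- $\Sigma_3$, the remaining triples in which no entry $\mu$ has $\bar\mu$ heavy;
- $\Sigma_4$, all the others.

We have $|\Sigma_1|\le(30q+1)n$. By (2.3), the $t_\tau$ with $\tau\in\Sigma_2$ are algebraic over the $n$ functions $\varepsilon_{a,a}$.

Let $\tau=\{a,b,\mu\}\in\Sigma_4$, with $\bar\mu$ heavy. For more than $30q$ values of $c$ we have $\varepsilon_{c,d}\ne0$, where $d=\mu-c$. Each of them expresses $t_\tau=\varepsilon_{a,b}$ rationally through the other five factors in (2.2). Let $B_c$ be the set of triples of these factors. Every triple of $B_c$ contains $c$ or $\mu-c$, so a given triple lies in $B_c$ for at most six values of $c$. We can therefore choose $q$ pairwise disjoint sets $B_c$.

Form a random set $R$ by including each triple independently with probability $1/16$. *Keep* $\tau\in\Sigma_4$ if $\tau\in R$, or if none of its $q$ sets lies in $R$. This happens with probability at most
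$$\tfrac1{16}+(1-16^{-5})^q<\tfrac18 .$$
The field $\mathbb C(Y)$ is algebraic over the field generated by the $\varepsilon_{a,a}$ and the variables of $\Sigma_1$, of $\Sigma_3$ and of the kept triples. Taking expectations,
$$\dim Y\le|\Sigma_3|+\tfrac18|\Sigma_4|+O(n).$$

Now form a random admissible set $S$. Include every heavy $\mu$ for which $\bar\mu$ is not heavy. From each set $\{\mu,\bar\mu\}$ of two heavy elements include one, independently and with equal probabilities. Every triple of $\Sigma_3$ lies in $S$. A triple of $\Sigma_4$ cannot contain both $\mu$ and $\bar\mu$, since its third entry would be $0$. So it lies in $S$ with probability at least $1/8$. As $S$ contains at most $T/6+n$ triples,
$$|\Sigma_3|+\tfrac18|\Sigma_4|\le \tfrac16T+n .$$
This proves the first statement of Theorem 2.

We always have $T\le n^2/4$, since $|S|\le n/2$. If $s\notin2\Gamma$, some subgroup of index two misses $s$, and its complement attains this bound.

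For $s=0$, let $V=\{\mu:2\mu=0\}$ and take $S$ maximal. Its indicator function is $(h+f)/2$, where $h=1-1_V$, and $f$ is odd with values $\pm1$ outside $V$. Expand the sum over $a+b+c=0$. The terms with an odd number of factors $f$ vanish, and
$$\sum h(a)h(b)h(c)=n^2-3nm_2+2m_2^2,\qquad 
\sum h(a)f(b)f(c)=\sum_{C\in\Gamma/V}\Big(\sum_{\mu\in C}f(\mu)\Big)^2.\tag{3.3}$$
Cosets with $C=-C$ contribute zero. Each of the other $(n-m_4)/m_2$ cosets contributes at most $m_2^2$, and we may take $f$ constant on all of them at once. Hence
$$8T=n^2-3nm_2+2m_2^2+3m_2(n-m_4),$$
which gives (3.2). $\bullet$

### 3.2. Groups with infinitely many contractions.

Regard a triple as the vector of its multiplicities. A linear relation among the triples in an admissible set yields a nonconstant Laurent monomial in the $t_\tau$ which is invariant under normalization. It therefore yields infinitely many classes. Solutions on a subgroup extend by zero and keep their invariants.

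Let $a,b,c$ be distinct with sum zero. Then
$$\{a,a,-2a\}+\{b,b,-2b\}+\{c,c,-2c\}=2\{a,b,c\}+\{-2a,-2b,-2c\}$$
is a nontrivial relation. The set of its entries is admissible for the following choices of $a,b,c$:

- $1,3,-4$ in $\mathbb Z_m$, for $m\ge13$ and $m\ne16$;
- $1,7,4$ in $\mathbb Z_{12}$, and $1,9,6$ in $\mathbb Z_{16}$;
- $(1,0),(0,1),(-1,-1)$ in $\mathbb Z_p^2$, for $p$ an odd prime;
- $(v_1,1),(v_2,1),(v_3,-2)$ in $\mathbb Z_2^2\times\mathbb Z_p$, for $p=3,5$, where the $v_i$ are the nonzero elements of $\mathbb Z_2^2$.

In $\mathbb Z_8\times\mathbb Z_2$, the elements $a_i=(1,i)$, $b_i=(5,i)$, $c_i=(6,i)$ form an admissible set. The vector
$$\{a_0,a_0,c_0\}+\{a_1,a_1,c_0\}-2\{a_0,a_1,c_1\}$$
is unchanged when $a$ is replaced by $b$, which is again a relation.

In $\mathbb Z_4^2$, take $a=(1,0)$, $b=(0,1)$, $c=(3,3)$. Any $t$ supported on $\{a,b,c\}$, $\{a,a,2a\}$, $\{b,b,2b\}$ and $\{c,c,2c\}$ solves (2.2), since a nonzero product then has four equal indices. The invariant is $\varepsilon_{a,b}^4/(\varepsilon_{a,a}\varepsilon_{b,b}\varepsilon_{c,c})^2$.

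Every group outside (3.1) contains one of these groups. This is clear if its exponent is at least $12$, or if an odd Sylow subgroup is noncyclic. Otherwise its Sylow $2$-subgroup is noncyclic and its exponent is $4$, $6$, $8$ or $10$. It then contains $\mathbb Z_4^2$, $\mathbb Z_2^2\times\mathbb Z_3$, $\mathbb Z_8\times\mathbb Z_2$ or $\mathbb Z_2^2\times\mathbb Z_5$, respectively. $\bullet$

### 3.3. $\mathbb Z_2^k$- and $\mathbb Z_4\times\mathbb Z_2^k$-contractions.

By (2.4), a nilpotent pair vanishes on the triples in $V=\{\mu:2\mu=0\}$. For $\mathbb Z_2^k$ this leaves only $t=0$, which is continuous.

For $\mathbb Z_4\times\mathbb Z_2^k$, every other triple has two entries $a,b\notin V$, and (2.3) applies to them. Put $S=\{a\notin V:\varepsilon_{a,a}\ne0\}$. Then $\varepsilon_{a,b}\neq0$ exactly when $a,b\in S$, and $S$ is admissible because $\varepsilon_{a,-a}=0$. Normalize so that $\varepsilon_{a,a}=1$ on $S$. Then $\varepsilon_{a,b}=\pm1$, so there are finitely many classes.

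The letters are the elements of $S$. A product of three letters is zero or has degree in $-S$, so products of four vanish. Thus $P$ consists of all the quartic words of degree zero, and the weights $\frac14$ meet the first hypothesis of Lemma 2.

A member with a repeated letter has the form $x_a^2x_b^2$, and $\varphi=1$ on it. The other members form a family $\mathcal Q$ of four-element subsets of $S$. Equations (2.2) say only that $\varphi(Q)=\varepsilon_{a,b}\varepsilon_{c,d}$ is independent of the pairing of $Q=\{a,b,c,d\}$.

*Let $k\le3$.* Write $z$ for the nonzero element of $2\Gamma$, so that $-a=a+z$ for $a\notin V$. The set $S$ embeds in $(\Gamma\setminus V)/\langle z\rangle$, an affine space over $\mathbb F_2$ of dimension $k$, and each $Q$ maps to a plane. So two distinct sets $Q,Q'$ are either complementary in $S$ or share two points. In the second case the symmetric difference $Q\triangle Q'$ is in $\mathcal Q$, and $\varphi(Q\triangle Q')=\varphi(Q)\varphi(Q')$.

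If no two sets are complementary, $\varphi$ is a character of the group $\mathcal Q\cup\{\emptyset\}$. Otherwise $\mathcal Q$ is closed under complements, and $\varphi(Q)\varphi(Q^c)$ is constant because $Q\triangle Q'=Q^c\triangle Q'^c$. Taking this constant as $\varphi(S)$, we get a character of $\mathcal Q\cup\{\emptyset,S\}$. In both cases the character extends to $\mathbb F_2^S$. Sign changes of the letters therefore make $\varphi=1$, and Lemma 2 applies.

*Let $k\ge4$.* It suffices to work in the subgroup with $k=4$. Take the $\mathbb F_2$-space spanned by the ten edges of the complete graph $K_5$, modulo the four-dimensional space of cuts. Nonzero cuts have size $4$ or $6$, and those of size $4$ are the five stars. So the edges are distinct points of a five-dimensional affine space, the vectors of odd weight, and the stars are the only planes they contain.

Each star gives three coincidences among the $45$ differences of edges. Hence at most $30$ of the $31$ nonzero directions occur. Identify the affine space with $\Gamma\setminus V$ so that a missing direction becomes $z$. The edges then form an admissible set $S$, and $\mathcal Q$ consists of the stars $Q_1,\dots,Q_5$.

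For $Q_1=\{a,b,c,d\}$ put $\varepsilon_{a,b}=\varepsilon_{a,c}=\varepsilon_{a,d}=-1$, and put $\varepsilon=1$ on all other pairs in $S$. Two stars share only one edge, so this is a solution. For an uncontracted pair, $t_{\{a,b,c\}}$ is a constant times $\rho_a\rho_b\rho_c$, with $\rho^2=1$ on $V$. Since each edge lies in two stars, every continuous pair satisfies
$$\prod_{i=1}^5\varphi(Q_i)=\prod_{a\in S}\varepsilon_{a,a}.$$
Our solution has $-1$ on the left and $1$ on the right, so it is discrete. $\bullet$

### 3.4. $\mathbb Z_n$-contractions for $n\le11$.

We show that every nilpotent pair is continuous. There are three cases.

*First case: at most two letters.* By (i), no member has a proper divisor of degree zero. If $r\le1$, there is at most one member and Lemma 2 applies.

Let there be two letters, with variables $x,y$, and let $L\subseteq\mathbb Z^2$ be the lattice of exponents of degree zero. Let $p_0,\dots,p_m$ be the indecomposable elements of $L\cap\mathbb N^2$, ordered by increasing first coordinate. By Hirzebruch-Jung theory [12, §1.6], they are the lattice points on the bounded edges of the convex hull of $L\cap\mathbb N^2\setminus\{0\}$. They satisfy $p_{i-1}+p_{i+1}=c_ip_i$ with integers $c_i\ge2$, and $c_i>2$ exactly at the vertices. All members are among the $p_i$.

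If $m=1$, the Corollary applies. If $m\ge2$, consider a step $\sigma_i=p_i-p_{i-1}=(c,-d)$. The words $x^c$ and $y^d$ have the same nonzero degree. Call the step *active* if each of them divides a member. Then $u_{x^c}=\lambda_iu_{y^d}$ with $\lambda_i\neq0$, so
$$\varphi(p+\sigma_i)=\lambda_i\varphi(p)\qquad\text{whenever } p,\ p+\sigma_i\in L\cap\mathbb N^2 .$$

Every step between two members is active, so $P$ consists of consecutive $p_i$. If a member lies inside an edge, the step of that edge is active, so all its lattice points are members. A vertex $p_i$ cannot lie between two members, since the decomposable vector $p_{i+1}-\sigma_i=(c_i-1)p_i$ would then be a member.

Thus $P$ is a vertex, or the set of lattice points of a bounded edge, and $\varphi$ is a geometric progression along it. Both hypotheses of Lemma 2 hold.

*Second case: all members are cubic.* We use the Corollary with weights $\frac13$. We must show that the triples in the admissible set $S$ of letters are linearly independent. Note that $|S|\le5$, with equality only for $n=11$, and that two distinct triples share at most one letter.

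Draw an arrow $a\to-2a$ when both ends lie in $S$. The corresponding triples $\{a,a,-2a\}$ are independent, by diagonal dominance. So a relation involves a triple with distinct entries.

Two such triples need five letters, so $n=11$, and (3.3) gives $15$ ordered solutions. There is then just one further triple, and it has two letters. Some letter of the first two triples therefore appears in only one triple, and a relation cannot involve both.

So a relation involves exactly one triple $\{a,b,c\}$ with distinct entries. No arrow joins two of these entries. Also, $\eta(a)+\eta(b)+\eta(c)=0$ for every function $\eta$ on $S$ which is multiplied by $-2$ along arrows.

On a component without a cycle, that is, a rooted tree, take $\eta=(-2)^{-\mathrm{depth}}$, with $\eta=0$ elsewhere. If the tree meets $\{a,b,c\}$, it must contain two of these at some depth $j+1$ and the third at depth $j$. Then doubling is not injective, so $n$ is even. The tree also contains the parent of one of the first two, and the root. This makes five letters, which is impossible.

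Hence $a,b,c$ lie in components with cycles. Admissible cycles exist only for $n=3,6,9,11$, and $|S|\le2$ for $n\le6$. For $n=9$ these components are at most one loop and one $3$-cycle, and for $n=11$ they are one $5$-cycle. Neither case contains three pairwise nonadjacent letters. So there is no relation.

*Third case: $r\ge3$, and the greatest length $\ell$ of a member is at least $4$.* By (iii) and (2.5), $1\le\beta\le n-7$. By (ii), in a member of length $\ell$, proper divisors of different lengths have different degrees.

If this member is a power $x_a^\ell$, then $\ell$ is the order of $a$ and $\ell-3\le\beta$. So $(n,\ell)$ is $(8,4)$ or $(10,5)$. Otherwise each length from $2$ to $\ell-2$ gives at least two bivalent degrees. Then $\ell\le5$, and $\ell=5$ forces $n=11$ and the shape $x_a^4x_b$.

For quartic members, counting the degrees of quadratic divisors gives the following.

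- Four distinct letters would force $\beta\ge5$.
- The shape $x_a^2x_bx_c$ requires $n=11$. For $a=1$, (iii) excludes $\{b,c\}=\{2,7\}$ and $\{4,5\}$, which leaves $\{3,6\}$.
- The shape $x_a^2x_b^2$ requires $n=10$ and $a+b=5$.
- The shape $x_a^3x_b$ requires $n\ge9$. Here $a$ is a unit, since otherwise $b=0$ or $b=2a$.

Up to multiplication of $\Gamma$ by a unit, each member of length at least four is therefore in the second column of Table I. Choose the first row for which such a member exists, and apply that unit.

By (iii), the letters lie in the third column. Any other member is a word in these letters, and is either cubic or a unit multiple of a word of the second column, from this row or a later one. The candidates are the words of the fourth column, together with

- $x_4^3x_6$ in row 2;
- $x_1^3x_7,\ x_3x_9^3,\ x_1x_3^3,\ x_7^3x_9$ in row 3;
- $x_1x_3^3$ in row 4;
- $x_5x_7^4,\ x_5^3x_7$ in row 7;
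- $x_1x_7^3,\ x_5^3x_7,\ x_4x_6^3$ in row 8.

The last two words for row 3 have a quadratic divisor of degree $4$. Exchanging it with $x_2^2$ by (ii) would give a member of length five which is not a power, and this is impossible for $n=10$. Every other word in this list has a quadratic divisor whose degree is a letter, contrary to (iii).

So $P\subseteq P'$, where $P'$ consists of the second and fourth columns. In each row, $P'$ is linearly independent and has weight $1$. It contains all the cubic words of degree zero. Apart from the listed words, the longer words of weight at most $1$ are:

- in rows 4, 5, 6 and 8, quartics in the letters of weight $\frac14$;
- $x_1^4$ in row 2;
- $x_2^4$ and words with exactly one odd letter in row 3;
- $x_1^4,\ x_1^5,\ x_1^3x_7,\ x_1^2x_7^2,\ x_1^3x_5$ in row 7.

None has degree zero. The Corollary applies, and Theorem 1 is proved. $\bullet$

## 4. EXAMPLES.

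### 4.1. Contractions of the Killing form.

For every $\Gamma$ there is a simple algebra on which the generic equations are also necessary. Label a basis of $\mathbb C^{4n}$ by elements $d_i\in\Gamma$, using each element four times. Grade $sl(4n)$ by $\deg E_{ij}=d_i-d_j$.

For distinct $i,j,k,l$, the Jacobi identity on $E_{ij},E_{jk},E_{kl}$ is the first equation of (2.1). Invariance of the contracted Killing form on $E_{ij},E_{jk},E_{ki}$ is the second, in degree zero. All combinations of degrees arise in this way. Theorem 1 and formula (3.2) thus cover all graded contractions of this algebra which keep the contracted form nondegenerate.

### 4.2. Pauli contractions of $sl(N)$.

The Pauli grading has $\Gamma=\mathbb Z_N^2$, with $g_0=0$ and $\dim g_\mu=1$ otherwise. The spaces $g_\mu$ and $g_\nu$ commute exactly when $\det(\mu,\nu)=0$ in $\mathbb Z_N$. This grading is not generic, and Ref. [8] treats $N=3$.

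**Proposition 3.** *Consider all graded contractions of the Pauli graded $sl(N)$ which carry a nondegenerate contraction of the Killing form. Up to arbitrary isomorphisms of Lie algebras, they depend on $N^4/48+O(N^3\log N)$ parameters.*

*Proof.* Invariance again makes $\varepsilon$ a function of triples, and we set it to zero on commuting triples. The Jacobi identity replaces (2.2) by a linear relation among the same three products. The coefficient of $\varepsilon_{a,b}\varepsilon_{c,d}$ is nonzero when both commutators are nonzero. This is all that subsection 3.1 uses for $\Sigma_4$. Also $|\Sigma_2|\le4N^2$, since $m_2\le4$. So the upper bound $N^4/48+O(N^2)$ holds.

The lower bound loses only the commuting triples. There are at most $(N/d)^2$ elements $\mu$ with $\gcd(\mu_1,\mu_2,N)=d$, and each has $Nd$ commuting partners. The loss is at most $N^3\sum_{d|N}1/d$.

Finally we use Richardson's tangent space argument [13]. If an infinitesimal change of basis keeps a bracket graded, only its part of degree zero contributes, and that part is diagonal. So each isomorphism class meets the graded brackets in dimension at most $N^2$. $\bullet$

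### 4.3. Application to Wess-Zumino-Witten models.

Let $g$ be semisimple, and let $K$ be the Killing form of $g^\varepsilon$. The Sugawara construction for the currents with form $\Omega^\gamma$ exists when $\Omega^\gamma+K/2$ is nondegenerate. Its central charge is $c=\mathrm{tr}\,[(\Omega^\gamma+K/2)^{-1}\Omega^\gamma]$ [14]. Since $K$ vanishes on the nilpotent summand of Proposition 2,
$$c=c(g_H,\kappa\Omega)+\dim g-\dim g_H .$$
In particular, the central charge is independent of the nilpotent pair.

The limits $\kappa\to\infty$, which are analogous to those of Ref. [15], give only finitely many classes by Lemma 1. They give all the nilpotent pairs precisely for the groups of Theorem 1(b). For large cyclic groups, they miss families with $n^2/48+O(n)$ parameters.

## TABLE I. $\mathbb Z_n$-contractions with at least three letters and a member of length at least four.

The weights follow the order of the letters. A dash marks an element which appears in no listed word, and so is not a letter. Opposite elements are never both letters.

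| Row, $n$ | Member | Possible letters | Other possible members | Weights |
|---|---|---|---|---|
| 1, $n=8$ | $x_2^4$ | 2; 1, 3, 5, 7 | $x_1x_2x_5,\ x_2x_3^2,\ x_2x_7^2$ | (2; 3, 3, 3, 3)/8 |
| 2, $n=9$ | $x_1^3x_6$ | 1, 6; 4, 5 | $x_6^3,\ x_1x_4^2$ | (4, 6; 7, –)/18 |
| 3, $n=10$ | $x_2^5$ | 2; 1, 3, 7, 9 | $x_2^2x_3^2,\ x_1x_2x_7,\ x_2x_9^2$ | (2; 4, 3, 4, 4)/10 |
| 4, $n=10$ | $x_1^2x_4^2$ | 1, 4; 3, 7 | $x_1^3x_7,\ x_3^2x_4$ | (2, 2; 3, 2)/8 |
| 5, $n=10$ | $x_1^3x_7$ | 1, 7; 4, 6 | $x_6x_7^2$ | (2, 2; –, 4)/8 |
| 6, $n=11$ | $x_1^2x_3x_6$ | 1, 3, 6 | none | (1, 1, 1)/4 |
| 7, $n=11$ | $x_1^4x_7$ | 1, 7; 5, 6 | $x_1x_7^3,\ x_1x_5^2$ | (4, 6; 9, –)/22 |
| 8, $n=11$ | $x_1^3x_8$ | 1, 8; 4, 5, 6, 7 | $x_1x_5^2,\ x_1x_4x_6,\ x_6x_8^2,\ x_7^2x_8$ | (2, 2; 2, 3, 4, 3)/8 |
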